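# Constant Approximation for Average Distance with $(1+\varepsilon)k$ Shortcuts via Rank Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of adding $k$ shortcut edges to a network so as to minimize a weighted sum of pairwise distances. For general weights, the constant-factor approximation of Meyerson and Tagiku [MT09] uses about $2k$ shortcuts. We determine how many shortcuts a constant factor requires. For every $\varepsilon>0$, we give a deterministic polynomial-time algorithm that uses at most $(1+\varepsilon)k$ shortcuts and has ratio $O(\varepsilon^{-1}\log^2(2/\varepsilon))$. In particular, we obtain an $O(k\log^2(2k))$-approximation with no extra shortcuts.

The slack in the budget cannot be removed. With $(1+\varepsilon)k$ shortcuts, some ratio $\Omega(\log^{1/4}(1/\varepsilon))$ is NP-hard, so no constant ratio is possible with $k$ shortcuts unless P = NP. The algorithm rounds a vector of target distances greedily. When it buys too many shortcuts, a linear independence argument turns them into a violated inequality.

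## 1 Introduction

A few long-range links can greatly reduce the distances in a communication or transport network. Meyerson and Tagiku [MT09] formalized the choice of these links, for a given traffic pattern, as follows.

**Definition 1.1 (Average Shortest Path Distance Minimization).** An instance of ASPDM consists of a connected undirected graph $G=(V,E)$ with nonnegative edge lengths, a shortcut length $\delta\ge0$, an integer $k$, and a set $J$ of demands. Demand $j$ is a pair $\{s_j,t_j\}\subseteq V$ with a weight $w_j>0$. For a set $H$ of vertex pairs, called *shortcuts*, let $d^\delta_H$ be the shortest-path distance after each pair in $H$ is added as an edge of length $\delta$. The goal is to choose $H$ with $|H|\le k$ so as to minimize
$$\mathrm{cost}(H)=\sum_{j\in J}w_j\,d_H^\delta(s_j,t_j).$$

An *$(\alpha,\beta)$-approximation* returns at most $\beta k$ shortcuts of cost at most $\alpha\cdot\mathrm{OPT}$, where $\mathrm{OPT}$ is the best cost achievable with $k$ shortcuts.

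The problem contains both clustering and graph partitioning. When all demands share one remote source, it is $k$-median. When $\delta=0$ and the metric is uniform, it asks for a minimum cut of the demand graph into $|V|-k$ parts.

Using $k$-median with penalties, Meyerson and Tagiku obtained $(O(1),1)$-approximations when all demands share a source, and when all pairs have equal weight. For general weights they obtained an $(O(1),2)$-approximation. The factor $2$ comes from routing through a hub: a shortcut $\{a,b\}$ is simulated by two shortcuts, which join $a$ and $b$ to the hub. This leaves the question of whether a constant ratio is possible with $k$ shortcuts, or with $\beta k$ shortcuts for any $\beta<2$. To our knowledge, neither such an algorithm nor a super-constant hardness result was known.

### 1.1 Our Results

We answer the question for every $\beta\ge 1$.

**Theorem 1.2.** *For every $\varepsilon\in(0,1]$, ASPDM has a deterministic $\big(O(\varepsilon^{-1}\log^2(2/\varepsilon)),\,1+\varepsilon\big)$-approximation. The running time is a polynomial in the input size that does not depend on $\varepsilon$.*

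Taking $\varepsilon=1/(k+1)$ gives an $O(k\log^2(2k))$-approximation with at most $k$ shortcuts. The next theorem shows that the ratio must grow as $\varepsilon\to0$.

**Theorem 1.3.** *There are constants $c,\varepsilon_0>0$ such that, for every fixed $\varepsilon\in(0,\varepsilon_0]$, ASPDM has no polynomial-time $\big(c\log^{1/4}(1/\varepsilon),\,1+\varepsilon\big)$-approximation unless P = NP. This holds both for $\delta=0$ and for $\delta=1$.*

**Corollary 1.4.** *Assume P $\ne$ NP and fix $\beta\ge1$. Then ASPDM has a polynomial-time $(O(1),\beta)$-approximation if and only if $\beta>1$.*

We do not determine the exact dependence on $\varepsilon$. The best ratio lies between the bounds of the two theorems.

### 1.2 Our Techniques

We describe the case $\delta=0$. The general case reduces to it with a constant loss.

#### 1.2.1 Counting Shortcuts by Rank

Suppose each demand has a target radius $R_j$. We scan the demands by increasing radius and buy the direct shortcut for any demand whose endpoints are still far apart. The difficulty is to bound the number of purchases within a factor $1+\varepsilon$. Packing disjoint balls around the endpoints loses a factor $2$, since one shortcut can serve two balls.

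We count dimensions instead. For each purchase, we draw a random ball around one of its endpoints, in the metric that includes the earlier purchases. This ball separates the current demand and no earlier purchased demand, which gives a triangular system. If another solution $H^*$ serves the purchased demands by short paths, then the ordinary edges of these paths rarely cross the balls. A large triangular subsystem therefore survives in the span of the shortcuts of $H^*$, and this span has dimension at most $|H^*|$.

The argument needs each vertex to lie in few balls of any one radius. To ensure this, we skip demands whose endpoints are both surrounded by about $1/\varepsilon$ purchases, and serve them later through a sparse set of hubs. A potential function then bounds the overlap by $O(\log(2/\varepsilon))$. The resulting lower bound on $|H^*|$ is linear in the distances achieved by $H^*$, so it can be used as a cutting plane.

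#### 1.2.2 Why Extra Shortcuts Are Needed

Suppose the graph has $k$ remote vertices, each of which needs a shortcut. With a budget of exactly $k$, a solution can only choose where to attach each of them. This is a labeling problem, and we use it to encode a multi-prover game. The game is played on a graph of bounded degree, so $\varepsilon k$ further shortcuts disturb only a small fraction of its tests.

### 1.3 Related Work

Shortcuts have been studied more extensively for the diameter objective. When all shortcuts have the same length and cost, constant ratios are known with exactly $k$ of them [LMS92, DZ10, BGP12]. Non-uniform costs are treated in [DK99, FGGM15]. For the diameter, every vertex must be close to every other, so a single hub is nearly optimal. This fails for general demands.

Several of our ingredients are standard. The round-or-cut method is from [CFLP00]; see also [ASS17]. Inflating fractional distances into radii is the filtering of Lin and Vitter [LV92]. Geometric radius levels, with priority given to smaller radii, are used for clustering by Krishnaswamy, Li and Sandeep [KLS18]. The greedy rule is that of the greedy spanner [ADD+93], which Gudmundsson and Wong [GW22] applied to graph augmentation. Our hubs form a density net, as in [CDG06]. The new part of the algorithm is the rank inequality, together with the overlap bound behind it.

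Our hardness proof adapts the multi-prover idea of Chuzhoy and Naor [CN07] for metric labeling, and the auxiliary terminals with which Karloff, Khot, Mehta and Rabani [KKMR09] carried it over to $0$-extension. We give the whole argument, because it must also withstand extra shortcuts.

### 1.4 Paper Outline

Section 2 fixes notation. Section 3 derives Theorem 1.2 from a rounding theorem, which is proved in Section 4. Section 5 proves Theorem 1.3.

## 2 Preliminaries

By scaling, all lengths, all weights and $\delta$ are integers. We may assume $1\le k<|V|$. Let $d$ be the shortest-path distance in $G$; distinct vertices may be at distance zero. We write $d_H$ for $d^0_H$, and $d_H(j)$ for $d_H(s_j,t_j)$. The notation $d^\delta_H(j)$ is analogous.

We view a path as a sequence of *steps*. Each step is either a shortcut or an *ordinary* step $(a,b)$ of length $d(a,b)$. A set $A$ of demands is also regarded as the set of shortcuts $\{s_j,t_j\}$, $j\in A$. The two ends of a shortcut $e\in A$ are at $d_A$-distance zero, so $d_A(u,e)$ is well defined for each vertex $u$.

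We use two known results.

**Fact 2.1 (Ellipsoid method [GLS88]).** *Let $P$ be an unknown convex set in a given rational box, and let $\nu>0$ be rational. Suppose a polynomial-time procedure, given a rational point $x$, either accepts or returns a linear inequality that is valid for $P$ and violated by $x$. Then in polynomial time we can either find an accepted point or conclude that $P$ has volume less than $\nu$.*

**Fact 2.2 (Feige [Fei98]).** *Consider 3CNF formulas in which each clause has three distinct variables and each variable occurs in exactly five clauses. For some constant $\gamma\in(0,1)$, it is NP-hard to distinguish satisfiable formulas from those in which every assignment violates at least a $\gamma$ fraction of the clauses.*

## 3 Reducing ASPDM to a Rounding Problem

### 3.1 Two Gap Examples

Both examples use a uniform metric and $\delta=0$. The first shows why new inequalities are needed, and the second shows the limit of our method.

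**Example 1.** The natural LP buys shortcuts fractionally and routes a unit flow for each demand, with the fractional purchases as capacities. Let all pairs among $n$ points be demands. Buying half of each edge of a Hamiltonian cycle gives cost zero with $n/2$ shortcuts. An integral solution of cost zero needs $n-1$ shortcuts. So no rounding of this LP achieves a finite ratio for a fixed $\beta<2$.

**Example 2.** Let the demands join one point to $n$ others, and let $k=(1-2\varepsilon)n$. Serving $k$ random demands gives each demand expected distance $2\varepsilon$. Any $(1+\varepsilon)k<n$ shortcuts leave some demand at distance $1$. Hence a rounding that preserves every coordinate of a fractional distance vector must lose $\Omega(1/\varepsilon)$. Our rounding is of this kind, and it matches the bound up to logarithmic factors.

### 3.2 Removing the Shortcut Length

**Lemma 3.1.** *An $(\alpha,\beta)$-approximation for instances with $\delta=0$ yields a $(4\alpha+2,\beta)$-approximation for all instances.*

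*Proof.* A demand with $d(s_j,t_j)\le\delta$ has the same distance in every solution, so we delete it. Every remaining demand has $d_H^\delta(j)\ge\delta$ for all $H$. In particular, $\delta\sum_jw_j\le\mathrm{OPT}$.

Define the metric $\hat d(u,v)=d(u,v)+\delta$ for $u\neq v$. Let $\hat d_H$ be the result of adding $H$ to $\hat d$ with length zero. After consecutive ordinary steps are merged, a path with $q$ shortcuts has at most $q+1$ ordinary steps. Hence
$$\hat d_H(j)\le d_H^\delta(j)+\delta\le 2d_H^\delta(j).$$
So the instance with metric $\hat d$ and zero-length shortcuts has optimum at most $2\,\mathrm{OPT}$. Run the given algorithm on it to obtain $H$.

Replace each connected component of the graph $(V,H)$ by a star on the same vertices. The resulting set $H'$ has $|H'|\le|H|$. A path with $q$ ordinary steps has at most $q+1$ maximal runs of shortcuts, and each run can be replaced by at most two shortcuts of $H'$. Thus $d_{H'}^\delta(j)\le2\hat d_H(j)+2\delta$. Summing with weights gives $\mathrm{cost}(H')\le(4\alpha+2)\mathrm{OPT}$. ∎

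### 3.3 Putting Everything Together

We now assume $\delta=0$. The following theorem is proved in Section 4.

**Theorem 3.2 (Main Theorem).** *Let $L\ge2$ be an integer and $h=\lceil\log_2L\rceil+1$. Suppose each demand $j$ is given a radius $R_j$ that is an integer power of two, possibly less than $1$. In polynomial time we can find a set $A\subseteq J$ and a set $H$ of shortcuts such that:*

- *(3.2a) $d_H(j)\le12hR_j$ for every $j\in J$;*
- *(3.2b) $|H|\le(1+1/L)|A|$;*
- *(3.2c) every set $H^*$ of shortcuts satisfies*
$$|A|\le|H^*|+28h\sum_{j\in A}\frac{d_{H^*}(j)}{R_j}.$$

*Proof of Theorem 1.2.* We may assume $\varepsilon\ge1/(k+1)$, since this value already allows no extra shortcut. Set
$$L=\lceil2/\varepsilon\rceil+1,\qquad \alpha_0=672h^2L,\qquad W=\sum_jw_j.$$
Let $H^*$ be an optimal solution. For a guess $B>0$, define
$$P_B=\Big\{z\in\mathbb R^J:\ z_j\ge d_{H^*}(j)+B/W\ \text{ for all } j,\ \ \sum_jw_jz_j\le3B\Big\}.$$
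This set lies in $[0,3B]^J$. If $B\ge\mathrm{OPT}$, it contains a cube of side $B/W$.

We describe the procedure required by Fact 2.1. If the query $x$ violates $\sum_jw_jx_j\le3B$ or some constraint $x_j\ge B/W$, return that constraint. Otherwise, let $R_j$ be the smallest power of two that is at least $28hLx_j$, and apply Theorem 3.2. There are two cases.

*Case 1: $|A|\le kL/(L-1)$.* We accept. By (3.2b), $|H|\le k(L+1)/(L-1)\le(1+\varepsilon)k$. By (3.2a), $d_H(j)\le\alpha_0x_j$ for all $j$, so $\mathrm{cost}(H)\le3\alpha_0B$.

*Case 2: $|A|>kL/(L-1)$.* We return the inequality
$$28h\sum_{j\in A}\frac{z_j}{R_j}\ge|A|-k.$$
It is valid for $P_B$ by (3.2c). At $z=x$ its left side is at most $|A|/L<|A|-k$, so $x$ violates it. Its coefficients have polynomial encoding length.

Applying Fact 2.1 with $\nu=(B/W)^{|J|}$, we find a solution of cost at most $3\alpha_0B$ whenever $B\ge\mathrm{OPT}$. We try all powers of two $B$ between $1/(8\alpha_0)$ and $2\max\{1,\mathrm{cost}(\emptyset)\}$, and keep the best solution found.

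If $\mathrm{OPT}\ge1$, some guess lies in $[\mathrm{OPT},2\,\mathrm{OPT})$ and gives cost at most $6\alpha_0\mathrm{OPT}$. If $\mathrm{OPT}=0$, the smallest guess gives cost at most $3/4$, and hence cost zero. Since $\alpha_0=O(\varepsilon^{-1}\log^2(2/\varepsilon))$, Lemma 3.1 completes the proof. ∎

## 4 The Greedy Rounding Framework

In this section we prove Theorem 3.2. Note that $h\ge2$ and $2^h\ge2L$.

### 4.1 The Algorithm

For a set $A$ of shortcuts, a vertex $u$ and a number $r\ge0$, let
$$N_A(u,r)=\big|\{e\in A:d_A(u,e)\le r\}\big|,\qquad \rho_A(u)=\min\{r:N_A(u,r)\ge L\}.$$
If $|A|<L$, we set $\rho_A(u)=\infty$. As $A$ grows, $N_A$ can only increase, while $d_A$ and $\rho_A$ can only decrease. The triangle inequality gives $\rho_A(u)\le d_A(u,v)+\rho_A(v)$.

> **Algorithm 1.**
>
> 1. Set $A\leftarrow\emptyset$.
> 2. Scan the demands in nondecreasing order of $R_j$. *Buy* $j$, that is, add it to $A$, if
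> $$d_A(j)>3hR_j\quad\text{and}\quad\max\{\rho_A(s_j),\rho_A(t_j)\}>3hR_j.$$
> 3. If $|A|\ge L$, let $E(u)=\{e\in A:d_A(u,e)\le\rho_A(u)\}$ for each vertex $u$. Scan the vertices in nondecreasing order of $\rho_A$. Make $u$ a *hub* if $E(u)$ is disjoint from $E(v)$ for every earlier hub $v$.
> 4. Return $A$, and the set $H$ consisting of $A$ and a star on the hubs.

### 4.2 Analysis

We first bound the distances and the number of hubs. We then attach a ball to each purchase and show that these balls overlap little. Finally, we use the balls to prove the rank inequality (3.2c).

**Lemma 4.1.** *Properties (3.2a) and (3.2b) hold.*

*Proof.* The sets $E(v)$ of the hubs are disjoint, and each has at least $L$ members. So there are at most $|A|/L$ hubs, which gives (3.2b).

Suppose Step 3 is executed. If $u$ is not a hub, then $E(u)$ meets $E(v)$ for an earlier hub $v$, and
$$d_A(u,v)\le\rho_A(u)+\rho_A(v)\le2\rho_A(u).$$
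Hence every vertex $u$ is within distance $2\rho_A(u)$ of a hub.

A bought demand has distance zero. A demand that fails the first condition in Step 2 has distance at most $3hR_j$. If $j$ fails the second condition, then Step 3 is executed and both endpoints of $j$ are within $6hR_j$ of hubs. All hubs are at $d_H$-distance zero from each other, so $d_H(j)\le12hR_j$. ∎

For a radius $R$, define the potential
$$M_{A,R}(v)=1+\sum_{i=0}^h2^{-i}N_A(v,iR).$$

Consider the moment just before a demand of radius $R$ is bought, and let $A$ be the current set. For the analysis, we call one endpoint of the demand its *center* $\sigma$ and denote the other by $\bar\sigma$.

- *Type 1:* some endpoint has $\rho_A\le(h+1)R$. We let $\bar\sigma$ be that endpoint. The purchase rule then gives $\rho_A(\sigma)>3hR$.
- *Type 2:* both endpoints $v$ have $N_A(v,(h+1)R)<L$. We name them so that $M_{A,R}(\sigma)\le M_{A,R}(\bar\sigma)$.

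The purchase *touches* a vertex $u$ if $d_A(\sigma,u)<R$.

**Lemma 4.2.** *For every vertex $u$ and every $R$, at most $7h$ purchases of radius $R$ touch $u$.*

*Proof.* Just before a type 1 purchase that touches $u$, we have
$$\rho_A(u)\ge\rho_A(\sigma)-R>(3h-1)R\ge(h+2)R.$$
After it, $u$ is within distance $R$ of $\bar\sigma$, so $\rho_A(u)\le(h+2)R$ from then on. Thus at most one type 1 purchase of radius $R$ touches $u$.

Now consider a type 2 purchase that touches $u$. Write $N,M$ for the values just before it, and $N',M'$ for the values just after it. The radius in $M$ and $M'$ is $R$.

*Upper bound on $M(u)$.* Since $N(\sigma,hR)\le L-1$, we have $M(\sigma)<2L$. Since $N(u,iR)\le N(\sigma,(i+1)R)$ for every $i$, we get
$$M(u)\le1+2\big(M(\sigma)-1\big)+2^{-h}N\big(\sigma,(h+1)R\big)\le2M(\sigma)<2^{h+1}.\tag{1}$$

*Growth of $M(u)$.* The purchase rule gives $d_A(u,\bar\sigma)>(3h-1)R$. So for $1\le i\le h$, no shortcut of $A$ is both within $iR$ of $u$ and within $(i-1)R$ of $\bar\sigma$. After the purchase, $u$ is within distance $R$ of $\bar\sigma$ and of the new shortcut. Therefore
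$$N'(u,iR)\ge N(u,iR)+N\big(\bar\sigma,(i-1)R\big)+1\qquad(1\le i\le h).$$
Multiplying by $2^{-i}$ and summing,
$$M'(u)-M(u)\ge\tfrac12\Big(M(\bar\sigma)-1-2^{-h}N(\bar\sigma,hR)\Big)+1-2^{-h}\ge\tfrac12M(\bar\sigma).$$
The last step uses $2^{-h}N(\bar\sigma,hR)\le1/2$ and $2^{-h}\le1/4$. By the choice of $\sigma$ and by (1), $M(\bar\sigma)\ge M(\sigma)\ge M(u)/2$. Hence $M'(u)\ge\frac54M(u)$.

The potential $M_{A,R}(u)$ is at least $1$ and never decreases. After $4(h+1)$ type 2 purchases that touch $u$, it exceeds $2^{h+1}$, because $(5/4)^4>2$. By (1), no further such purchase can occur. The total for both types is at most $4h+5\le7h$. ∎

**Lemma 4.3.** *Property (3.2c) holds.*

*Proof.* Number the bought demands $1,\dots,m$ in order of purchase, so that $R_1\le\dots\le R_m$. Let $A_p$ consist of the first $p$ of them, and let $\sigma_p$ be the center of purchase $p$. Choose $\theta_p$ uniformly from $(0,1)$, and define
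$$f_p(u)=\min\Big\{\frac{d_{A_{p-1}}(\sigma_p,u)}{R_p},\,1\Big\},\qquad S_p=\{u\in V:f_p(u)<\theta_p\}.$$
A set *separates* two vertices if it contains exactly one of them. The sets $S_p$ have three properties.

1. $S_p$ separates $s_p$ and $t_p$, because $d_{A_{p-1}}(p)>R_p$.
2. For $i<p$, $S_p$ does not separate $s_i$ and $t_i$, because $d_{A_{p-1}}(i)=0$.
3. $S_p$ separates two fixed vertices $a,b$ with probability $|f_p(a)-f_p(b)|\le d(a,b)/R_p$. This probability is zero unless purchase $p$ touches $a$ or $b$.

Fix any set $H^*$ of shortcuts. For each $i$, fix a path from $s_i$ to $t_i$ that realizes $d_{H^*}(i)$. Call $i$ *spoiled* if some $S_p$ with $p\ge i$ separates the ends of an ordinary step of this path.

Consider one ordinary step $(a,b)$. The purchases $p\ge i$ have radii in $\{R_i,2R_i,4R_i,\dots\}$. By Lemma 4.2, at most $14h$ purchases of each radius touch $a$ or $b$. So the step is separated by some $S_p$ with $p\ge i$ with probability at most
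$$\sum_{r\ge0}14h\cdot\frac{d(a,b)}{2^rR_i}=28h\cdot\frac{d(a,b)}{R_i}.$$
The ordinary steps of the path have total length $d_{H^*}(i)$. Hence
$$\Pr[i\text{ is spoiled}]\le28h\cdot\frac{d_{H^*}(i)}{R_i}.\tag{2}$$

It remains to show that, in every outcome, at most $|H^*|$ indices are unspoiled. Let $\chi_v\in\mathbb R^V$ be the unit vector of $v$. Let $g_i$ be the sum of $\chi_a-\chi_b$ over the *shortcut* steps $(a,b)$ of the path for $i$. All the vectors $g_i$ lie in the span of $\{\chi_a-\chi_b:\{a,b\}\in H^*\}$, which has dimension at most $|H^*|$.

The sum of $\chi_a-\chi_b$ over *all* steps of the path is $\chi_{s_i}-\chi_{t_i}$. If $i$ is unspoiled and $p\ge i$, then every ordinary step has inner product zero with $\mathbf 1_{S_p}$. By properties 1 and 2,
$$\langle g_i,\mathbf 1_{S_p}\rangle=\langle\chi_{s_i}-\chi_{t_i},\mathbf 1_{S_p}\rangle=\begin{cases}\pm1&\text{if }p=i,\\0&\text{if }p>i.\end{cases}$$
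So the matrix $\big(\langle g_i,\mathbf 1_{S_p}\rangle\big)$, with $i$ and $p$ ranging over the unspoiled indices, is triangular with nonzero diagonal. The corresponding vectors $g_i$ are therefore linearly independent, and there are at most $|H^*|$ of them.

Thus $m\le|H^*|+\#\{\text{spoiled indices}\}$. Taking expectations and using (2) proves the lemma. ∎

Algorithm 1 runs in polynomial time and is deterministic, since the random sets appear only in the analysis. Lemmas 4.1 and 4.3 prove Theorem 3.2.

## 5 Hardness of Approximation

We reduce from the problem in Fact 2.2. Let $\eta=\gamma/40$, fix an integer $\ell\ge1/\eta$, and put
$$K=\ell^2,\qquad\Delta=5^K,\qquad\varepsilon_\ell=\frac{\eta}{4}\,\Delta^{-(2K+2)}.$$

### 5.1 The Construction

**Queries.** An *incidence* is a pair $(C,x)$, where $C$ is a clause and $x$ is one of its variables. A *full query* $Q$ is a $K\times K$ matrix of incidences. It has $2K$ neighbors:

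- the *row-$i$ query* $Q_{i\bullet}$, in which every entry $(C,x)$ of row $i$ is replaced by $C$;
- the *column-$j$ query* $Q_{\bullet j}$, in which every entry $(C,x)$ of column $j$ is replaced by $x$.

Let $\Gamma$ be the resulting bipartite graph on all queries. Its degrees are $2K$, $3^K$ and $5^K$, all at most $\Delta$. The budget $k$ is the number of queries. Since $\Gamma$ has no isolated vertex, $|E(\Gamma)|\ge k/2$.

**Labels.** A *label* of a query gives a value to each entry. An entry that contains a clause receives a satisfying assignment of that clause. An entry that is a bare variable receives a bit.

A label of a full query *induces* a label of each neighbor. For a row query, all assignments are kept. For a column-$j$ query, only the value of $x$ is kept in each entry of column $j$.

**The graph.** The graph $G_0$ has a *label vertex* $(q,a)$ for every query $q$ and label $a$ of $q$. A *unit edge*, of length $1$, joins $(Q,a)$ to $(q,a')$ whenever $Q$ is a full query, $q$ is a neighbor of $Q$, and $a$ induces $a'$. Each query $q$ also has an *apex* $z_q$, joined to every $(q,a)$ by an edge of length $\ell$. We say that $z_q$ and the vertices $(q,a)$ *lie over* $q$.

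Let $d_0$ be the distance in $G_0$. Vertices at $d_0$-distance at most $r$ lie over queries at $\Gamma$-distance at most $r$. Also, any value of one variable of a clause extends to a satisfying assignment of the clause. Hence every walk in $\Gamma$ lifts to a walk along unit edges, starting from any label vertex over its first query.

To obtain $G$, add a *free vertex* $u_q$ for each query $q$. Join every free vertex to every apex by a *long edge* of length $2\ell^2|E(\Gamma)|$.

**Demands.** Let $(Q,q)$ be a uniformly random edge of $\Gamma$, with $Q$ the full query. The demands and weights are defined by
$$\mathrm{cost}(H)=\mathbb E_{(Q,q)}\Big[d_H^\delta(u_Q,u_q)+\frac{d_H^\delta(u_Q,z_Q)+d_H^\delta(u_q,z_q)}{\ell}\Big].\tag{3}$$
For fixed $\ell$, the construction takes polynomial time.

### 5.2 Analysis

**Lemma 5.1.** *If the formula is satisfiable and $\delta\le1$, then $\mathrm{OPT}\le7$.*

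*Proof.* A satisfying assignment gives a label $a_q$ to each query $q$, and these labels are consistent along the edges of $\Gamma$. Add the $k$ shortcuts $\{u_q,(q,a_q)\}$. In (3), the first term is at most $1+2\delta\le3$, and the second is at most $2(\ell+\delta)/\ell\le4$. ∎

The next lemma turns any cheap solution into a labeling whose adjacent labels are usually close.

**Lemma 5.2.** *Suppose $|H|\le(1+\varepsilon_\ell)k$ and $\mathrm{cost}(H)\le\eta^2\ell$. Then there is a label $\lambda(q)$ for each query $q$ with the following property. For at least a $1-3\eta$ fraction of the edges $(Q,q)$ of $\Gamma$, the vertices $(Q,\lambda(Q))$ and $(q,\lambda(q))$ are joined by a walk of at most $2\eta K$ unit edges.*

*Proof.* Setting $\delta=0$ only lowers the cost, so assume $\delta=0$. Every demand has weight at least $1/(\ell|E(\Gamma)|)$. Hence no shortest path of a demand uses a long edge, and we delete these edges.

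Since $u_q$ can still reach $z_q$, the component of $u_q$ in $(V,H)$ contains a vertex of $G_0$. Choose one and call it $\varphi(q)$.

*Few vertices are affected by extra shortcuts.* Call a vertex of $G_0$ a *portal* if its component in $(V,H)$ contains another vertex of $G_0$. A component with $a\ge1$ vertices of $G_0$ and $b$ free vertices has at least $a+b-1$ shortcuts. Summing over components, $|H|$ is at least $k$ plus half the number of portals. So there are at most $2\varepsilon_\ell k$ portals.

Between vertices of $G_0$, the distance $d_H$ is obtained from $d_0$ by identifying portals in the same component. This gives the following property.

> $(*)$ If no portal is within $d_0$-distance $r$ of $v$, then $d_H(v,v')\le r$ implies $d_0(v,v')=d_H(v,v')$, for all vertices $v,v'$ of $G_0$.

Call a full query $Q$ *clean* if no portal lies over a query within $\Gamma$-distance $2K$ of $Q$. At most $2\varepsilon_\ell k\Delta^{2K+1}$ full queries are not clean. The fraction of edges of $\Gamma$ incident to them is at most $4\varepsilon_\ell\Delta^{2K+2}=\eta$.

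*Most edges are good.* Call an edge $(Q,q)$ *good* if $Q$ is clean,
$$d_H(u_Q,u_q)<\ell,\qquad\text{and}\qquad d_H(u_Q,z_Q)+d_H(u_q,z_q)\le\eta K.$$
By (3) and Markov's inequality, these two inequalities fail with probability at most $\eta^2$ and $\eta$, respectively. So at least a $1-3\eta$ fraction of the edges are good.

For a good edge, apply $(*)$ at $z_Q$ and $z_q$ with $r=\eta K$, and then at $\varphi(Q)$ with $r=\ell$. This is allowed because $\eta K+\ell\le2K$. We obtain
$$d_0(z_Q,\varphi(Q))+d_0(z_q,\varphi(q))\le\eta K,\qquad d_0(\varphi(Q),\varphi(q))<\ell.\tag{4}$$

*Defining the labels.* If $\varphi(q)$ is a label vertex, set $\psi(q)=\varphi(q)$. If $\varphi(q)$ is an apex $z_{q'}$, let $\psi(q)$ be the first label vertex over $q'$ in some fixed order.

Take a shortest walk in $\Gamma$ from the query under $\psi(q)$ to $q$, and lift it starting at $\psi(q)$. Define $\lambda(q)$ so that the lift ends at $(q,\lambda(q))$. The lift has at most $d_0(z_q,\varphi(q))$ edges. If no such walk exists, choose $\lambda(q)$ arbitrarily.

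Now consider a good edge $(Q,q)$. Every edge of $G_0$ at an apex has length $\ell$. So by (4), either $\varphi(Q)=\varphi(q)$, or these are label vertices joined by fewer than $\ell$ unit edges. In both cases, $\psi(Q)$ and $\psi(q)$ are joined by fewer than $\ell$ unit edges. Appending the two lifts gives a walk of at most $\eta K+\ell\le2\eta K$ unit edges. ∎

**Lemma 5.3.** *Suppose every assignment violates at least a $\gamma$ fraction of the clauses. Then every $H$ with $|H|\le(1+\varepsilon_\ell)k$ has cost greater than $\eta^2\ell$.*

*Proof.* Suppose not, and take $\lambda$ from Lemma 5.2. Fix a short walk for each edge of $\Gamma$ that has one. Choose a full query $Q$ and indices $i,j\in\{1,\dots,K\}$ uniformly and independently. Let $(C,x)$ be the entry of $Q$ in position $(i,j)$.

Exactly half of the edges of $\Gamma$ lead to row queries. Hence, with probability at least $1-6\eta$, both $(Q,Q_{i\bullet})$ and $(Q,Q_{\bullet j})$ have short walks.

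The first walk does not depend on $j$, and it has at most $2\eta K$ edges. So it passes over a column-$j$ query with probability at most $2\eta$. Similarly, the second walk passes over a row-$i$ query with probability at most $2\eta$. With probability at least $1-10\eta$, both walks exist and neither event occurs. In that case:

- Along the first walk, position $(i,j)$ always contains a clause. No unit edge of the walk changes this clause or its assignment. So $\lambda(Q_{i\bullet})$ and $\lambda(Q)$ give $C$ the same assignment in this position.
- Along the second walk, position $(i,j)$ always contains a variable. No unit edge of the walk changes this variable or its value. So $\lambda(Q_{\bullet j})$ and $\lambda(Q)$ give $x$ the same value in this position.

Thus, with probability at least $1-10\eta=1-\gamma/4$, the labels $\lambda(Q_{i\bullet})$ and $\lambda(Q_{\bullet j})$ agree on the value of $x$ in position $(i,j)$.

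By averaging, we can fix $i$, $j$ and all other entries of $Q$ so that this still holds for a uniformly random incidence $(C,x)$. Now $Q_{i\bullet}$ depends only on $C$, and $Q_{\bullet j}$ depends only on $x$. So the column labels define one assignment to the variables, and the row labels define a satisfying assignment for each clause.

The assignment to the variables violates at least a $\gamma$ fraction of the clauses. For each violated clause, the two disagree on at least one of its three variables. The probability of agreement is therefore at most $1-\gamma/3$, a contradiction. ∎

*Proof of Theorem 1.3.* Given a sufficiently small $\varepsilon$, take the largest $\ell$ with $\varepsilon\le\varepsilon_\ell$. Since $\log(1/\varepsilon_\ell)=\Theta(\ell^4)$, we have $\ell=\Theta(\log^{1/4}(1/\varepsilon))$, and $\ell\ge1/\eta$. By Lemmas 5.1 and 5.3, an $(\eta^2\ell/7,\,1+\varepsilon)$-approximation would decide the problem in Fact 2.2. ∎

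An $(\alpha,1)$-approximation is also an $(\alpha,1+\varepsilon)$-approximation for every $\varepsilon>0$. So Corollary 1.4 follows from Theorems 1.2 and 1.3.

### 5.3 Exactly $k$ Shortcuts and $0$-Extension

When no extra shortcut is allowed, a more direct connection holds. In *$0$-extension*, we are given a metric $d_T$ on a set $T$ of terminals, a set $U$ of other points, and nonnegative integer weights $w_{ab}$ on pairs from $T\cup U$. We seek a map $\varphi:T\cup U\to T$ that fixes $T$ and minimizes $\sum w_{ab}\,d_T(\varphi(a),\varphi(b))$.

**Proposition 5.4.** *An $(\alpha,1)$-approximation for ASPDM yields an $\alpha$-approximation for $0$-extension on the same number of points.*

*Proof.* We may assume that every point of $U$ is connected to $T$ through pairs of positive weight. Indeed, any other component can be mapped to one terminal at no cost.

Keep the metric on $T$, and place each point of $U$ at distance $\Lambda$ from all other points. Here $\Lambda$ exceeds both the diameter of $T$ and the cost of every map $\varphi$. Use the given weights as demands, with $k=|U|$ and $\delta=0$. Each map $\varphi$ gives a solution $\{\{u,\varphi(u)\}:u\in U\}$ of the same cost.

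Conversely, suppose $|H|\le k$ and $\mathrm{cost}(H)<\Lambda$. Every component of $(V,H)$ contains a terminal, since otherwise a demand leaving it would have distance at least $\Lambda$. As $|H|\le|U|$, each component contains exactly one terminal. So $H$ defines a map $\varphi$ of the same cost. If instead $\mathrm{cost}(H)\ge\Lambda$, every map is cheaper than $H$. ∎

Karloff et al. [KKMR09] proved that, for every fixed $\xi>0$, $0$-extension on $n$ points has no polynomial-time $O((\log n)^{1/4-\xi})$-approximation unless $\mathrm{NP}\subseteq\mathrm{DTIME}(n^{\mathrm{polylog}\,n})$. By Proposition 5.4, the same bound holds for ASPDM with exactly $k$ shortcuts. Later lower bounds for $0$-extension, such as the recent one of Chen and Zhu [CZ26], transfer in the same way. Whether a polylogarithmic ratio is achievable with exactly $k$ shortcuts remains open.
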